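\documentclass[11pt, a4paper]{amsart}
\usepackage{a4wide}
\usepackage{mathrsfs,amssymb,amsmath,amsthm}

\title[A non-Borel clone and a Borel coatom]{A non-Borel clone and a Borel coatom:\\ three short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\id}{id}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\OO}{{\mathscr O}}
\newcommand{\Oo}{{\mathscr O}^{(1)}}
\newcommand{\Ok}{{\mathscr O}^{(k)}}
\newcommand{\C}{{\mathscr C}}
\newcommand{\F}{{\mathscr F}}
\newcommand{\Z}{{\mathcal Z}}
\newcommand{\CZ}{\C_{\Z}}
\newcommand{\cl}[1]{\langle #1 \rangle}
\newcommand{\inv}{^{-1}}

\begin{document}

\begin{abstract}
Goldstern, Pinsker and Shelah showed that a closed set of unary operations on the natural numbers can generate a non-Borel clone, and that the operations preserving density zero form a clone which is both a Borel set and a coatom of the clone lattice. We give shorter proofs of all three theorems. For the density clone, the Borel property comes from the fact that a $k$-tuple cannot meet $k+1$ disjoint intervals, and maximality comes from one counting lemma and one explicit term.
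\end{abstract}

\maketitle

\section{Three theorems about clones on $\NN$}

\subsection{The complexity of generated clones}

Let $\NN=\{0,1,2,\ldots\}$. For $k\geq 1$ write $\Ok$ for the set of functions from $\NN^k$ to $\NN$, and put $\OO:=\bigcup_{k\geq 1}\Ok$. A subset of $\OO$ is a \emph{clone} if it contains the projections and is closed under composition. The least clone containing a set $\F\subseteq\OO$ is denoted by $\cl{\F}$; its members are the term operations of the algebra $(\NN,\F)$.

We give each $\Ok$ the topology of pointwise convergence, with $\NN$ discrete, and regard $\OO$ as the topological sum of these spaces. An algebra is called closed or Borel if its set of basic operations is. Problem~N of the survey~\cite{GP} asked for a Borel algebra whose clone is not Borel. Goldstern, Pinsker and Shelah~\cite{GPS} found one which is even closed and unary (Theorem~\ref{thm:closed} below).

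\subsection{The clone of the density ideal}

An ideal $I$ of subsets of $\NN$ determines the clone $\C_I$ of those $f\in\Ok$, $k\geq 1$, for which $A\in I$ implies $f[A^k]\in I$. Such clones were investigated in~\cite{CH} and~\cite{BGHP}, with particular attention to whether they are \emph{precomplete}, that is, maximal among the clones different from $\OO$. For $A\subseteq\NN$ and $n\geq 1$ let
$$
d_n(A):=\frac{|A\cap[0,n)|}{n},\qquad \bar d(A):=\limsup_{n\to\infty} d_n(A).
$$
Both quantities are monotone and finitely subadditive in $A$, so $\Z:=\{A\subseteq\NN:\bar d(A)=0\}$ is an ideal. The other two theorems of~\cite{GPS} say that $\CZ$ is Borel (Theorem~\ref{thm:Borel}) and precomplete (Theorem~\ref{thm:precomplete}). The latter settled Problem~E of~\cite{GP}, which is also Problem~40 of~\cite{BGHP}.

\subsection{Comparison with earlier work and outline}

We prove all three theorems in full. The only result used without proof is the existence of an analytic set which is not Borel. The earlier proofs known to us are those of~\cite{GPS}, and we compare with the arXiv version of that paper.

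Section~\ref{sect:closed} treats the closed algebra. Here the idea is that of~\cite{GPS} and the gain is modest. Their operation erasing one half of a code is replaced by an operation copying the other half, after which three identities do the work.

Section~\ref{sect:density} treats $\CZ$, where the savings are larger. In~\cite{GPS} the Borel property takes four lemmas, which relate the \emph{shadows} of an operation (obtained by permuting and fixing variables) to two classes of operations called \emph{minimal} and \emph{bad}. We keep their sparse finite sets and their way of joining such sets into a counterexample. A pigeonhole argument replaces the rest, so that we need neither shadows nor a descent on the arity.

Precompleteness takes six lemmas in~\cite{GPS}. One passes to a unary operation, maps a set of positive upper density onto a union of long intervals, and then maps the product of this union with a specially constructed set in $\Z$ onto $\NN$. We avoid these steps by using a function which goes the other way, from $\NN$ into the set of positive upper density. The existence of this function (Lemma~\ref{lem:p}) is known in the theory of the Kat\v{e}tov order as the \emph{K-uniformity} of $\Z$; see~\cite{Meza} and~\cite[Section~2]{Kwela}. We prove it here, choosing scales along dyadic intervals as in~\cite{GPS}. The step from this lemma to the theorem can be viewed as an instance of the precompleteness test by sequences of operations in~\cite[Section~3]{BGHP}, but we simply write down the required term.

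\section{A closed unary algebra}\label{sect:closed}

\begin{thm}[\cite{GPS}]\label{thm:closed}
There is a closed set $\F\subseteq\Oo$ such that the clone $\cl{\F}$ is not Borel.
\end{thm}

\begin{proof}
By a classical theorem of Souslin~\cite[Section~14.A]{Kechris}, there is a closed set $R\subseteq\NN^\NN\times\NN^\NN$ whose projection $P:=\{x:\exists y\ (x,y)\in R\}$ is not Borel. For $x,y\in\NN^\NN$ define $f_{x,y}\in\Oo$ by
$$
f_{x,y}(3n):=3n,\qquad f_{x,y}(3n+1):=3x(n),\qquad f_{x,y}(3n+2):=3y(n).
$$
Let $c\in\Oo$ send each $3n+2$ to $3n+1$ and fix all other numbers. The map $(x,y)\mapsto f_{x,y}$ is a homeomorphism onto the closed set of all retractions of $\NN$ onto $3\NN$. Hence $\F:=\{c\}\cup\{f_{x,y}:(x,y)\in R\}$ is closed. We have
$$
c\circ c=c,\qquad f_{x,y}\circ c=f_{x,x},\qquad u\circ f_{x,y}=f_{x,y}\quad\text{for all }u\in\F.
$$
So the unary members of $\cl{\F}$ are $\id$, $c$, and the functions $f_{x,y}$ and $f_{x,x}$ with $(x,y)\in R$. In particular, $f_{x,x}\in\cl{\F}$ if and only if $x\in P$. Since $x\mapsto f_{x,x}$ is continuous, $\cl{\F}$ is not Borel.
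\end{proof}

\section{The operations preserving density zero}\label{sect:density}

We determine first the complexity of $\CZ$ and then its position in the clone lattice. The two arguments are independent.

\subsection{A Borel description of $\CZ$}

\begin{thm}[\cite{GPS}]\label{thm:Borel}
The clone $\CZ$ is an $F_{\sigma\delta}$ subset of $\OO$, and in particular a Borel set.
\end{thm}

The plan is to test an operation on sets consisting of an initial segment of $\NN$ and a sparse finite set. A set in $\Z$ can be approximated by such sets once a long interval has been cut out of it, and cutting in $k+1$ different places loses no $k$-tuple.

\begin{defn}
Let $m\in\NN$. We call $E\subseteq\NN$ \emph{$m$-sparse} if $d_n(E)\leq 2^{-m}$ for every $n\geq 1$.
\end{defn}

\begin{lem}\label{lem:test}
An operation $f\in\Ok$ belongs to $\CZ$ if and only if for every rational $\varepsilon>0$ and every $r\in\NN$ there is $m\in\NN$ such that
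\begin{equation}\label{eq:test}
d_n\bigl(f[([0,r)\cup E)^k]\bigr)\leq\varepsilon\quad\text{for all $n>m$ and all finite $m$-sparse sets $E$.}\tag{$*$}
\end{equation}
\end{lem}

\begin{proof}
Suppose that for some $\varepsilon$ and $r$ no $m$ works. For each $m$ choose $n_m>m$ and a finite $m$-sparse set $E_m$ violating~\eqref{eq:test}, and let $A:=[0,r)\cup\bigcup_m E_m$. For every $M$, the set $A$ differs only finitely from $\bigcup_{m>M}E_m$, so $\bar d(A)\leq\sum_{m>M}2^{-m}=2^{-M}$. Thus $A\in\Z$. But $d_{n_m}(f[A^k])>\varepsilon$ for all $m$, so $f\notin\CZ$.

Conversely, assume the condition, and fix $A\in\Z$ and a rational $\varepsilon>0$. Note that~\eqref{eq:test} extends to infinite $m$-sparse sets $E$, because finitely many elements of $E$ suffice to produce all the values below $n$. Given $r$, take $m$ as in~\eqref{eq:test}, and take $s>r$ with $d_n(A)\leq 2^{-m}$ for all $n>s$. Then $E:=A\cap[s,\infty)$ is $m$-sparse and $A\setminus[r,s)\subseteq[0,r)\cup E$. Hence the interval $J:=[r,s)$ satisfies
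$$
\bar d\bigl(f[(A\setminus J)^k]\bigr)\leq\varepsilon .
$$
Repeating this with $s$ in place of $r$, and so on, we obtain $k+1$ disjoint intervals $J_0,\ldots,J_k$ with this property. Every $k$-tuple avoids one of them, so
$$
f[A^k]=\bigcup_{i=0}^{k}f[(A\setminus J_i)^k]\qquad\text{and}\qquad \bar d(f[A^k])\leq(k+1)\varepsilon .
$$
Letting $\varepsilon$ tend to $0$ gives $f[A^k]\in\Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Borel}]
Each inequality in~\eqref{eq:test} involves only finitely many values of $f$. So for fixed $\varepsilon$, $r$ and $m$, condition~\eqref{eq:test} defines a closed subset of $\Ok$. Taking the union over $m$ and then the intersection over $\varepsilon$ and $r$, we see from Lemma~\ref{lem:test} that $\CZ\cap\Ok$ is $F_{\sigma\delta}$ for every $k$. As $\OO$ is the sum of the spaces $\Ok$, the theorem follows.
\end{proof}

\subsection{Maximality of $\CZ$}

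\begin{thm}[\cite{GPS}]\label{thm:precomplete}
The clone $\CZ$ is precomplete: $\CZ\neq\OO$, and $\cl{\CZ\cup\{g\}}=\OO$ for every $g\in\OO\setminus\CZ$.
\end{thm}

An operation $g\notin\CZ$ produces a set $B\notin\Z$ from arguments which lie in a set in $\Z$. We will assign to every number $y$ a password $p(y)\in B$, so that any set of passwords in $\Z$ unlocks only a set in $\Z$. The operation which returns $y$ when given $2^y$ and the password of $y$ then lies in $\CZ$, and $g$ supplies all the passwords.

\begin{lem}\label{lem:p}
For every $B\subseteq\NN$ with $B\notin\Z$ there is a function $p\colon\NN\to B$ such that $p\inv[T]\in\Z$ for all $T\in\Z$.
\end{lem}

\begin{proof}
Choose $\varepsilon>0$ such that $L:=\{n\geq 1:d_n(B)\geq\varepsilon\}$ is infinite. For each $j$ with $2^j\geq\min L$, let $n_j$ be the largest element of $L$ not exceeding $2^j$, and let $B_j:=B\cap[0,n_j)$. Then $n_j\to\infty$ and $\varepsilon n_j\leq|B_j|\leq 2^j$. On the interval $[2^j,2^{j+1})$ let $p$ run cyclically through $B_j$. At the finitely many remaining points give $p$ arbitrary values in $B$.

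On $[2^j,2^{j+1})$ the values of $p$ lie below $n_j$, and each is taken at most $\lceil 2^j/|B_j|\rceil\leq 2^{j+1}/(\varepsilon n_j)$ times. So for $T\in\Z$ we have
$$
\bigl|p\inv[T]\cap[2^j,2^{j+1})\bigr|\leq\frac{2^{j+1}}{\varepsilon}\,d_{n_j}(T)=o(2^j).
$$
Summing over $j<\ell$ gives $|p\inv[T]\cap[0,2^\ell)|=o(2^\ell)$. Since every interval $[n,2n]$ with $n\geq 1$ contains a power of $2$, it follows that $p\inv[T]\in\Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:precomplete}]
The powers of $2$ form an infinite set in $\Z$. A unary function mapping this set onto $\NN$ is not in $\CZ$, so $\CZ\neq\OO$.

Let $g\in\Ok\setminus\CZ$, and choose $A\in\Z$ with $B:=g[A^k]\notin\Z$. Take $p\colon\NN\to B$ from Lemma~\ref{lem:p}, and choose $s_1,\ldots,s_k\colon\NN\to A$ with $g(s_1(y),\ldots,s_k(y))=p(y)$ for all $y$. Define a binary operation $h$ by
$$
h(2^y,p(y)):=y\quad\text{for all }y\in\NN,\qquad h(u,v):=0\quad\text{for all other pairs }(u,v).
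$$
Then $h[T^2]\subseteq p\inv[T]\cup\{0\}$ for every $T$, so $h\in\CZ$. Every $f\in\OO$ satisfies
$$
f(\bar x)=h\Bigl(2^{f(\bar x)},\ g\bigl(s_1(f(\bar x)),\ldots,s_k(f(\bar x))\bigr)\Bigr).
$$
The operations $\bar x\mapsto 2^{f(\bar x)}$ and $s_i\circ f$ belong to $\CZ$, because their ranges are in $\Z$. Hence $f\in\cl{\CZ\cup\{g\}}$.
\end{proof}

\end{document}
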